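\documentclass{amsart}
\usepackage[margin=3.5cm]{geometry}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Neumann eigenvalues of the biharmonic operator]{Neumann eigenvalues of the biharmonic operator on domains: optimal boundary terms under a lower Ricci bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Weyl-type upper bounds for the biharmonic Neumann eigenvalues of a domain in a complete manifold with Ricci curvature bounded below. The bounds do not involve the injectivity radius. They contain a power of the ratio between boundary area and volume, and we determine the optimal power in every dimension. As a consequence, the bound without boundary term conjectured by Colbois and Provenzano holds if and only if the lower Ricci bound is zero and the dimension is at most four.
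\end{abstract}
\maketitle

\section{Introduction}

Let $(M,g)$ be a complete smooth Riemannian manifold of dimension $n\geq2$ with $\Ric\geq-(n-1)\kappa^2$, $\kappa\geq0$, and let $\Omega\subset M$ be a bounded connected open set with $C^1$ boundary. This paper concerns the eigenvalues $\mu_1\leq\mu_2\leq\cdots$ of the problem
\begin{equation}\label{problem}
\begin{cases}
\Delta^2u=\mu u & \text{in }\Omega,\\
\frac{\partial^2u}{\partial\nu^2}=0 & \text{on }\partial\Omega,\\
{\rm div}_{\partial\Omega}(\nabla_\nu\nabla u)_{\partial\Omega}+\frac{\partial\Delta u}{\partial\nu}=0 & \text{on }\partial\Omega,
\end{cases}
\end{equation}
understood in the weak sense (see \eqref{minmax}). Here $\nu$ is the outer unit normal and the subscript on a vector field denotes its tangential part. In the plane, \eqref{problem} describes the vibrations of a free plate. It was formulated on manifolds by Colbois and Provenzano \cite{CP}.

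For Euclidean domains, Laptev \cite{laptev} proved that $\mu_j\leq A_n(j/|\Omega|)^{4/n}$, in agreement with Weyl's law. For the Neumann eigenvalues $m_j$ of the Laplacian on domains of manifolds, Colbois and Maerten \cite{CM} proved that $m_j\leq A_n(j/|\Omega|)^{2/n}+B_n\kappa^2$. These results led to the conjecture, made in \cite{CP}, that
\begin{equation}\label{conjecture}
\mu_j\leq A_n\left(\frac j{|\Omega|}\right)^{\frac4n}+B_n\kappa^4 .
\end{equation}
Inequality \eqref{conjecture} is established in \cite{CP} when $\kappa=0$ and $n\leq4$, for domains of the sphere and of hyperbolic space, for closed manifolds, and for domains with convex boundary. The main general result of that paper \cite[Theorem 5.7]{CP} is
\begin{equation}\label{CPbound}
\mu_j\leq A_n\left(\frac j{|\Omega|}\right)^{\frac4n}+B_nh^4+C_n\max\left\{\kappa^4,r_{inj,\Omega}^{-4}\right\},\qquad h:=\frac{|\partial\Omega|}{|\Omega|},
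\end{equation}
where $r_{inj,\Omega}$ is the smallest injectivity radius of $M$ at a point of $\overline\Omega$. Whether $r_{inj,\Omega}$ and $h$ can be removed is left open there, and we know of no later progress. We answer both questions.

Our first result is that the injectivity radius can always be removed, and that the boundary term can be reduced in low dimensions. We prove (see Theorem \ref{main}) that
\begin{equation}\label{newbound}
\mu_j\leq A_n\left(\frac j{|\Omega|}\right)^{\frac4n}+B_nT_n(\kappa,h)+C_n\kappa^4,
\end{equation}
where
\begin{equation}\label{Tn}
T_n(\kappa,h):=
\begin{cases}
\kappa^3h & \text{if }n=2,\\
\kappa h^3 & \text{if }n=3,\\
h^4/\log(e+h/\kappa) & \text{if }n=4,\\
h^4 & \text{if }n\geq5,
\end{cases}
\end{equation}
and $T_4(0,h):=0$. Since $T_n(\kappa,h)\leq h^4+\kappa^4$, this contains \eqref{CPbound}. It also contains the case $\kappa=0$, $n\leq4$ of \eqref{conjecture}. For $\kappa=0$ and $n\geq5$ it solves the first open problem in \cite[Remark 5.13]{CP}.

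Our second result is that the boundary term cannot be removed, and that the powers $1,3,4,4$ of $h$ in \eqref{Tn} are optimal (see Theorem \ref{sharp}). In particular, in every dimension $n\geq5$ there are domains of volume one, in closed manifolds of \emph{positive} Ricci curvature, with $\mu_2$ arbitrarily large. It follows that \eqref{conjecture} is true for all domains exactly when $\kappa=0$ and $n\leq4$ (see Corollary \ref{cor_conj}).

The upper bounds start from the proof of \cite[Theorem 5.11]{CP}. There the cut-off functions of Cheeger and Colding \cite{CC} are used as test functions, and their energy on $\Omega$ is bounded by their energy on all of $M$. This is wasteful where $\Omega$ fills only a small part of a ball. We therefore place the test functions at points where $\Omega$ has large density. At the scale $1/h$ such points make up half of $\Omega$, by a covering argument of the kind used by Buser \cite{buser}. In dimensions $n\leq4$ we combine this with Hassannezhad's version \cite{asma} of the decompositions in \cite{GNY,CM}.

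For the examples we build metrics whose Ricci tensor is bounded below everywhere and is very large, in \emph{all} directions, near a set of codimension two (codimension one if $n=2$). The domains are thin neighbourhoods of this set, which for $n\geq3$ carry many small bulges. The Ricci term in the energy then forces $\mu_2$ to be large, as in \cite[Theorem 4.3]{CP}. Two of the ingredients are familiar in other contexts: warping by small powers of a distance function (see e.g.\ \cite{HNW}), and thickening expander graphs (see e.g.\ \cite{brooks,CG}). A related effect of concentrated positive curvature is the failure of uniform $L^p$ Hessian estimates for large $p$, found in \cite{DNZ}.

Section \ref{pre} fixes the notation and states the known results that we need. Section \ref{upper} contains the proof of \eqref{newbound}, and Section \ref{examples} contains the examples. Statements of \cite{CP} are numbered as in the arXiv version.

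\section{Preliminaries and notation}\label{pre}

We write $|\cdot|$ both for volume and for $(n-1)$-dimensional area, $B(x,t)$ for open geodesic balls, and $D^2u$ for the Hessian. A set is \emph{$t$-separated} if its points are at mutual distance at least $t$. By \cite[Theorem 3.5]{CP},
\begin{equation}\label{minmax}
\mu_j=\min_{\substack{U\subset H^2(\Omega)\\ \dim U=j}}\ \max_{0\neq u\in U}\frac{\int_\Omega|D^2u|^2+\Ric(\nabla u,\nabla u)\,dv}{\int_\Omega u^2\,dv}.
\end{equation}
If $g$ is replaced by $\lambda^2g$, then $\mu_j$ is multiplied by $\lambda^{-4}$, while $\kappa$, $h$ and $|\Omega|^{-1/n}$ are multiplied by $\lambda^{-1}$.

In the rest of this section we assume that $\Ric\geq-(n-1)$. Here and in Section \ref{upper}, the letters $c,C$ denote positive constants depending only on $n$, which may change from line to line.

The Bishop--Gromov theorem gives
\begin{equation}\label{BG}
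|B(x,t)|\leq Ct^n,\qquad |B(x,t)|\leq C(t/s)^n|B(x,s)|,\qquad 0<s\leq t\leq10.
\end{equation}
Consequently, for $t\leq1$, a ball of radius $t$ is covered by at most $C$ balls of radius $t/2$. Moreover, if $\{x_i\}$ is $t$-separated, no point lies in more than $C$ of the balls $B(x_i,3t)$.

Buser's $L^1$ Poincar\'e inequality on balls (\cite{buser}, see also \cite[\S5.6]{SC}), applied to the characteristic function of $\Omega$, gives
\begin{equation}\label{isop}
\min\big\{|B(x,t)\cap\Omega|,\ |B(x,t)\setminus\Omega|\big\}\leq Ct\,|\partial\Omega\cap B(x,2t)|,\qquad 0<t\leq1.
\end{equation}

By \cite[Theorem 6.33]{CC} and scaling (see also \cite{guneysu}), for all $x\in M$ and $0<t\leq1$ there is a smooth function $\phi_{x,t}:M\to[0,1]$ such that
\begin{equation}\label{cutoff}
\phi_{x,t}=1\text{ on }B(x,t),\qquad {\rm supp}\,\phi_{x,t}\subset B(x,2t),\qquad t|\nabla\phi_{x,t}|+t^2|\Delta\phi_{x,t}|\leq C.
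\end{equation}

Finally, an \emph{annulus} is a set $F=\{y:r\leq\dist(x,y)<R\}$ with $0\leq r<R$, and $2F:=\{y:r/2\leq\dist(x,y)<2R\}$. Because of the covering property above, the following is a special case of \cite[Theorem 2.1]{asma}.

\begin{thm}[Hassannezhad]\label{decomp}
Let $\varsigma$ be a finite non-atomic Borel measure on $M$ and let $j\geq1$. There are Borel sets $F_1,\dots,F_j$ with $\varsigma(F_i)\geq c\,\varsigma(M)/j$ such that one of the following holds:
\begin{enumerate}[a)]
\item the $F_i$ are annuli of outer radius at most $1$, and the annuli $2F_i$ are pairwise disjoint;
\item the $\frac1{1600}$-neighbourhoods of the $F_i$ are pairwise disjoint.
\end{enumerate}
\end{thm}

\section{Upper estimates for eigenvalues}\label{upper}

The main result of the paper is the following.

\begin{thm}\label{main}
Let $(M,g)$ be a complete smooth Riemannian manifold of dimension $n\geq2$ with $\Ric\geq-(n-1)\kappa^2$, $\kappa\geq0$. Let $\Omega\subset M$ be a bounded domain with $C^1$ boundary, and let $h=|\partial\Omega|/|\Omega|$. Then, for all $j\geq1$,
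$$
\mu_j\leq A_n\left(\frac j{|\Omega|}\right)^{\frac4n}+B_nT_n(\kappa,h)+C_n\kappa^4,
$$
where $T_n$ is given by \eqref{Tn} and $A_n,B_n,C_n$ depend only on $n$.
\end{thm}

The case $\kappa=0$ follows from the case $\kappa>0$ by letting $\kappa\to0$, and the inequality is invariant under scaling. We therefore assume that $\kappa=1$ throughout this section.

\subsection{Test functions}
For $u\in C_c^\infty(M)$ we set
$$
\mathcal Q(u):=\int_M(\Delta u)^2+(n-1)|\nabla u|^2\,dv.
$$
By \eqref{cutoff} and \eqref{BG},
\begin{equation}\label{Qphi}
\mathcal Q(\phi_{x,t})\leq Ct^{-4}|B(x,t)|\leq Ct^{n-4},\qquad 0<t\leq1.
\end{equation}

\begin{lem}\label{test}
If $u_1,\dots,u_j\in C_c^\infty(M)$ have disjoint supports and none of them vanishes identically on $\Omega$, then
$$
\mu_j\leq\max_{1\leq i\leq j}\frac{\mathcal Q(u_i)}{\int_\Omega u_i^2\,dv}.
$$
\end{lem}

\begin{proof}
For $u\in C_c^\infty(M)$, the function $|D^2u|^2+\Ric(\nabla u,\nabla u)+(n-1)|\nabla u|^2$ is non-negative, and by Bochner's formula its integral over $M$ equals $\mathcal Q(u)$. Hence the numerator in \eqref{minmax} is at most $\mathcal Q(u)$. Now use the span of $u_1,\dots,u_j$ in \eqref{minmax}.
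\end{proof}

\subsection{Points of large density}
The next lemma tells us where to centre the test functions. The proof of its second part follows the usual covering proof of Gustin's boxing inequality \cite{gustin}.

\begin{lem}\label{density}
There is $c_0\in(0,1)$, depending only on $n$, with the following property. In each of the two situations below there is an open set $G\subset\Omega$ with $|G|\geq|\Omega|/2$ such that the stated inequality holds for all $x\in G$.
\begin{enumerate}[i)]
\item If $0<\rho\leq c_0/(1+h)$, then $|\Omega\cap B(x,\rho)|\geq c\,|B(x,\rho)|$.
\item If $n=2$, $0<\rho\leq1$, and $\Omega$ is not contained in a ball of radius $\rho$, then $|\Omega\cap B(x,\rho)|\geq\frac c{1+h}|B(x,\rho)|$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $t=\rho/2$ and let $\{x_i\}$ be a maximal $t$-separated subset of $\Omega$. The balls $B_i=B(x_i,t)$ cover $\Omega$. Given $\theta>0$, call $B_i$ \emph{light} if $|\Omega\cap B_i|\leq\theta|B_i|$, and let $G$ be the intersection of $\Omega$ with the union of the remaining balls. If $x\in B_i$, then $B_i\subset B(x,\rho)\subset B(x_i,3t)$. So \eqref{BG} gives $|\Omega\cap B(x,\rho)|\geq c\theta|B(x,\rho)|$ for all $x\in G$. It remains to prove, for a suitable $\theta$, that
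\begin{equation}\label{light}
\sum_{B_i\text{ light}}|\Omega\cap B_i|\leq\frac{|\Omega|}2.
\end{equation}

For $i)$ we take $\theta=1/2$. By \eqref{isop} and bounded overlap, the sum in \eqref{light} is at most $Ct|\partial\Omega|=Cth|\Omega|$. This is at most $|\Omega|/2$ if $c_0$ is small.

For $ii)$ we claim that, for every $x\in\Omega$,
\begin{equation}\label{boxing}
|B(x,t)|\leq C\big(|\Omega\cap B(x,3t)|+t\,|\partial\Omega\cap B(x,3t)|\big).
\end{equation}
Let $S=\Omega\cap B(x,t)$. By \eqref{BG}, $|B(y,t)|\geq c|B(x,t)|$ for all $y\in S$. Thus \eqref{boxing} is clear if $|\Omega\cap B(y,t)|\geq|B(y,t)|/2$ for some $y\in S$.

Suppose that this fails for every $y\in S$. The ratio $|\Omega\cap B(y,s)|/|B(y,s)|$ is continuous in $s$ and equals $1$ for small $s$. So it equals $1/2$ at some $s=t_y\in(0,t)$. By \eqref{isop} and by \eqref{BG} with $n=2$,
$$
|\partial\Omega\cap B(y,2t_y)|\geq\frac{c\,|B(y,t_y)|}{t_y}\geq\frac{c\,t_y}{t^2}|B(x,t)|.
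$$
By Vitali's lemma there is a countable set $Y\subset S$ such that the balls $B(y,2t_y)$, $y\in Y$, are disjoint and the balls $B(y,10t_y)$ cover $S$. Since $\Omega$ is connected and is not contained in $B(x,t)$, the $1$-Lipschitz function $\dist(x,\cdot)$ maps $S$ onto $[0,t)$. Therefore $\sum_{y\in Y}20t_y\geq t$. Summing the last display over $Y$ gives $|\partial\Omega\cap B(x,3t)|\geq c|B(x,t)|/t$, which proves \eqref{boxing}.

Summing \eqref{boxing} over the points $x_i$, we find $\sum_i|B_i|\leq C(1+h)|\Omega|$. Hence \eqref{light} holds with $\theta=c/(1+h)$.
\end{proof}

\subsection{Proof of the estimate}

\begin{proof}[Proof of Theorem \ref{main}]
Constant functions show that $\mu_1\leq0$, so we may assume $j\geq2$. We set $s:=(|\Omega|/j)^{1/n}$.

\smallskip
\noindent{\bf Step 1 ($n\geq5$).} Let $\rho=c_1\min\{s,(1+h)^{-1}\}$. By \eqref{BG} we can choose $c_1\leq c_0$, depending only on $n$, so that every ball of radius $4\rho$ has volume at most $|\Omega|/(2j)$. Let $G$ be given by Lemma \ref{density}\,$i)$. Then $G$ cannot be covered by $j-1$ balls of radius $4\rho$, so it contains a $4\rho$-separated set $\{x_1,\dots,x_j\}$. The functions $u_i=\phi_{x_i,\rho}$ have disjoint supports, and
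$$
\mathcal Q(u_i)\leq C\rho^{-4}|B(x_i,\rho)|,\qquad\int_\Omega u_i^2\,dv\geq|\Omega\cap B(x_i,\rho)|\geq c|B(x_i,\rho)|.
$$
Lemma \ref{test} gives $\mu_j\leq C\rho^{-4}\leq C(s^{-4}+h^4+1)$, as required.

\smallskip
\noindent{\bf Step 2 ($n\leq4$).} We set
$$
R:=\frac1{3200},\qquad\rho:=\frac{\min\{c_0,R/2\}}{1+h}.
$$
If $n=3,4$, let $G$ be given by Lemma \ref{density}\,$i)$ with radius $\rho$. If $n=2$, let $G$ be given by Lemma \ref{density}\,$ii)$ with radius $R$, unless $\Omega$ lies in a ball of radius $R$, in which case we take $G=\Omega$. We apply Theorem \ref{decomp} to the measure $\varsigma=|\cdot\cap\,G|$. This gives sets $F_1,\dots,F_j$ with $|F_i\cap G|\geq c_2s^n$, where $c_2>0$ depends only on $n$.

\smallskip
\noindent{\bf Case a (annuli).} Let $F_i$ have centre $x_i$ and radii $r_i<R_i\leq1$. Let $C'$ be the constant in the first inequality of \eqref{BG}, and define $\sigma$ by $C'\sigma^n=c_2s^n/2$. Since $c_2s^n\leq|F_i|\leq C'R_i^n$, we have $\sigma<R_i$. Hence $|B(x_i,\sigma)|\leq c_2s^n/2$. We put
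$$
r_i':=\max\{r_i,\sigma\},\qquad u_i:=\phi_{x_i,R_i}-\phi_{x_i,r_i'/2}.
$$
The function $u_i$ is supported in $2F_i$ and equals $1$ on $F_i\setminus B(x_i,\sigma)$, so $\int_\Omega u_i^2\,dv\geq c_2s^n/2$. As $n\leq4$, inequality \eqref{Qphi} gives
$$
\mathcal Q(u_i)\leq C\big(R_i^{n-4}+(r_i')^{n-4}\big)\leq C\sigma^{n-4}\leq Cs^{n-4}.
$$
By Lemma \ref{test}, $\mu_j\leq Cs^{-4}$.

\smallskip
\noindent{\bf Case b (separated sets).} We choose points $x_i\in F_i\cap G$. The balls $B(x_i,2R)$ are pairwise disjoint.

Let $n=2$. Since $\dist(x_1,x_2)\geq2R$, the domain does not lie in a ball of radius $R$. So $G$ comes from Lemma \ref{density}\,$ii)$. For $u_i=\phi_{x_i,R}$ we have $\mathcal Q(u_i)\leq C|B(x_i,R)|$ and $\int_\Omega u_i^2\,dv\geq c|B(x_i,R)|/(1+h)$. Thus $\mu_j\leq C(1+h)$.

Let $n=3$. For $u_i=\phi_{x_i,R}$ we have $\mathcal Q(u_i)\leq C|B(x_i,R)|\leq C\rho^{-3}|B(x_i,\rho)|$ and $\int_\Omega u_i^2\,dv\geq c|B(x_i,\rho)|$. Thus $\mu_j\leq C\rho^{-3}\leq C(1+h^3)$.

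Let $n=4$, and let $m$ be the largest integer with $2^m\rho\leq2R$, so that $m\geq c\log(e+h)$. We take
$$
u_i:=\frac1m\sum_{k=0}^{m-1}\phi_{x_i,2^k\rho}.
$$
This function is supported in $B(x_i,2R)$ and equals $1$ on $B(x_i,\rho)$. The derivatives of the $k$-th summand vanish outside $B(x_i,2^{k+1}\rho)\setminus B(x_i,2^k\rho)$, and these sets are disjoint. By \eqref{Qphi} and \eqref{BG},
$$
\mathcal Q(u_i)\leq\frac C{m^2}\sum_{k=0}^{m-1}\frac{|B(x_i,2^k\rho)|}{(2^k\rho)^4}\leq\frac C{m\rho^4}|B(x_i,\rho)|.
$$
Since $\int_\Omega u_i^2\,dv\geq c|B(x_i,\rho)|$, we obtain
$$
\mu_j\leq\frac{C(1+h)^4}{\log(e+h)}\leq C\left(1+\frac{h^4}{\log(e+h)}\right).
$$
In all cases $\mu_j\leq C(s^{-4}+T_n(1,h)+1)$, and the theorem is proved.
\end{proof}

\section{Domains with large eigenvalues}\label{examples}

In this section we show that the powers of $h$ in Theorem \ref{main} cannot be lowered. We set
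$$
p_2:=1,\qquad p_3:=3,\qquad p_n:=4\quad(n\geq4).
$$

\begin{thm}\label{sharp}
Let $n\geq2$ and $0<p<p_n$. There are closed $n$-dimensional manifolds $(M_k,g_k)$ with $\Ric\geq-(n-1)$ and smooth domains $\Omega_k\subset M_k$ with $|\Omega_k|\geq1$ such that
$$
h_k:=\frac{|\partial\Omega_k|}{|\Omega_k|}\to+\infty\qquad\text{and}\qquad\frac{\mu_2(\Omega_k)}{h_k^p}\to+\infty.
$$
If $n\geq5$, one can take $M_k$ diffeomorphic to $\mathbb S^{n-2}\times\mathbb S^2$, with $\Ric>0$ and $|\Omega_k|=1$. If $n=2$, one can arrange that $\mu_2(\Omega_k)\geq c\,h_k$ with $c>0$ independent of $k$.
\end{thm}

Together with Theorem \ref{main} and scaling, this settles conjecture \eqref{conjecture}.

\begin{cor}\label{cor_conj}
Fix $n\geq2$ and $\kappa\geq0$. There exist constants $A_n,B_n$ such that \eqref{conjecture} holds for all $j$ and all bounded $C^1$ domains of complete $n$-manifolds with $\Ric\geq-(n-1)\kappa^2$ if and only if $\kappa=0$ and $n\leq4$.
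\end{cor}

The examples are finite coverings of a fixed closed manifold $(M_0,g_0)$, with a perturbed metric $g$ that is uniformly equivalent to $g_0$. Lifted metrics and functions keep their names. Unless we say otherwise, distances, gradients and integrals refer to $g_0$. From now on the constants $c,C$ may depend on $n$, on a parameter $\delta\in(0,1)$ and on the fixed objects of the construction. They never depend on the small parameters $\rho,\varepsilon$, on the covering, or on the function being estimated. We write $a\asymp b$ for $ca\leq b\leq Ca$.

\subsection{Poincar\'e inequalities}
We first reduce a lower bound for $\mu_2$ to a weighted inequality of first order.

\begin{lem}\label{lower}
Assume that $cg_0\leq g\leq Cg_0$, and that $\Ric_g\geq cw\,g_0$ on a smooth bounded domain $\Omega$, where $w>0$ is continuous on $\overline\Omega$. For $U\subset\Omega$ let $\mathcal E(U):=\int_Uw|\nabla u|^2$. If
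$$
\inf_{a\in\mathbb R}\int_\Omega(u-a)^2\leq\Lambda\,\mathcal E(\Omega)\qquad\text{for all }u\in C^\infty(\overline\Omega),
$$
then $\mu_2(\Omega,g)\geq c/\Lambda$.
\end{lem}

\begin{proof}
By density the inequality holds on $H^2(\Omega)$. Every two-dimensional subspace of $H^2(\Omega)$ contains a function $u\neq0$ with $\int_\Omega u\,dv_g=0$. For this function,
$$
\int_\Omega u^2dv_g=\inf_a\int_\Omega(u-a)^2dv_g\leq C\Lambda\,\mathcal E(\Omega)\leq C\Lambda\int_\Omega\Ric_g(\nabla^gu,\nabla^gu)\,dv_g.
$$
The claim follows from \eqref{minmax}.
\end{proof}

We also need a standard comparison of mean values on concentric balls.

\begin{lem}\label{means}
Let $B_t\subset B_T$ be concentric balls in $\mathbb R^d$, $d\geq2$, and let $v\in C^1(\overline{B_T})$. Denote by $v_s$ the mean of $v$ on $B_s$, and let $L=1+\log(T/t)$. Then
\begin{enumerate}[i)]
\item $\int_{B_t}(v-v_T)^2\leq Ct^2L^2\int_{B_T}|\nabla v|^2$;
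\item if $d=2$, $\int_{B_T}(v-v_t)^2\leq CT^2L^2\int_{B_T}|\nabla v|^2$.
\end{enumerate}
The same holds for geodesic balls of a fixed closed manifold, with $T$ at most half the injectivity radius.
\end{lem}

\begin{proof}
All the balls considered satisfy $|B_s|\asymp s^d$ and $\int_{B_s}(v-v_s)^2\leq Cs^2\int_{B_s}|\nabla v|^2$. Hence, for $t\leq s\leq s'\leq\min\{2s,T\}$,
$$
(v_s-v_{s'})^2\leq\frac1{|B_s|}\int_{B_{s'}}(v-v_{s'})^2\leq Ct^{2-d}\int_{B_T}|\nabla v|^2.
$$
We can pass from $t$ to $T$ in at most $2L$ such steps, so $(v_t-v_T)^2\leq CL^2t^{2-d}\int_{B_T}|\nabla v|^2$. Combining this with the Poincar\'e inequality on $B_t$ gives $i)$, and with the one on $B_T$ gives $ii)$.
\end{proof}

Finally, we recall two facts on expanders. For a prime $q$, let $\Gamma_q$ be the $4$-regular Cayley graph of $SL_2(\mathbb Z/q\mathbb Z)$ with respect to $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)$. It is a connected covering of the figure eight. There is a constant $C$, independent of $q$, such that every function $v\mapsto a_v$ on the vertices, with mean $a$, satisfies
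\begin{equation}\label{expander}
\sum_v(a_v-a)^2\leq C\sum_{\text{edges }vv'}(a_v-a_{v'})^2,
\end{equation}
see \cite[Theorem 4.4.2]{lubotzky}. Next, the fundamental group of a closed hyperbolic surface $N_0$ of genus two maps onto the free group on two generators. By \eqref{expander} and Brooks' theorem \cite{brooks}, the corresponding finite coverings $N$ of $N_0$, whose areas are unbounded, satisfy
\begin{equation}\label{gapN}
\int_Nv^2\leq C\int_N|\nabla v|^2\qquad\text{whenever }\int_Nv=0,
\end{equation}
with $C$ independent of $N$.

\subsection{Metrics with concentrated Ricci curvature}
Let $Z_1,\dots,Z_l$ be closed submanifolds of a closed manifold $(M_0,g_0)$; they are allowed to intersect. For a fixed $r_0\in(0,1)$ and for $0<\varepsilon<1$ we set
$$
r_\alpha:=\dist(\cdot,Z_\alpha),\qquad s_\alpha:=(r_\alpha^2+\varepsilon^2)^{1/2}.
$$
We also fix a smooth function $\chi$ which equals $1$ on $[0,r_0/3]$ and $0$ on $[2r_0/3,\infty)$.

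\begin{lem}\label{metric}
Let $n\geq3$ and $0<\delta<1$. Assume that each tube $\{r_\alpha<r_0\}$ is isometric to the product of $Z_\alpha$ with a geodesic disc of radius $r_0$ in $\mathbb R^2$ or $\mathbb S^2$. There are constants $c,C,\eta_0>0$ such that, for all $0<\eta\leq\eta_0$ and $0<\varepsilon<1$, there is a smooth metric $g$ on $M_0$ with $\frac12g_0\leq g\leq2g_0$ and
$$
\Ric_g\geq\Ric_{g_0}+\eta(cw-C)g_0,\qquad w:=\sum_\alpha s_\alpha^{\delta-2}.
$$
\end{lem}

\begin{proof}
Let $H$ be a symmetric $2$-tensor with $|H|\leq1/2$. The Levi-Civita connections of $g=g_0+H$ and $g_0$ differ by the tensor $A^k_{ij}=\frac12g^{km}(\nabla_iH_{jm}+\nabla_jH_{im}-\nabla_mH_{ij})$, and
$$
(\Ric_g-\Ric_{g_0})_{ij}=\nabla_kA^k_{ij}-\nabla_iA^k_{kj}+A^k_{km}A^m_{ij}-A^k_{im}A^m_{kj}.
$$
It follows that
\begin{equation}\label{taylor}
|\Ric_g-\Ric_{g_0}-\mathcal L(H)|\leq C\big(|H||\nabla^2H|+|\nabla H|^2\big),
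\end{equation}
where
$$
\mathcal L(H)_{ij}:=\tfrac12\big(\nabla^k\nabla_iH_{jk}+\nabla^k\nabla_jH_{ik}-\Delta H_{ij}-\nabla_i\nabla_j{\rm tr}\,H\big).
$$

Fix $\alpha$ and drop it from the notation. On the tube we write $g_0=P+Q$, where $P$ is the metric of the disc and $Q$ is the metric of $Z$. Both tensors are parallel. We define
$$
\tau:=\frac\delta{2n},\qquad\psi:=s^\delta,\qquad H_\alpha:=-2\chi(r)\,\psi\,(P+\tau Q),
$$
and we extend $H_\alpha$ by zero. The Hessian $D^2\psi$ vanishes in the directions of $Z$, and ${\rm tr}(P+\tau Q)=2+(n-2)\tau$. Therefore, on $\{r<r_0/3\}$,
\begin{equation}\label{linear}
\mathcal L(H_\alpha)=(\Delta\psi)(P+\tau Q)+(n-2)\tau D^2\psi.
\end{equation}
In the directions of the disc, $D^2\psi$ has the radial eigenvalue
$$
\psi''(r)=\delta s^{\delta-2}\Big(1-(2-\delta)\frac{r^2}{s^2}\Big)\geq-\delta(1-\delta)s^{\delta-2}.
$$
Its angular eigenvalue is $\psi'(r)/r=\delta s^{\delta-2}$ in the flat case, and $\psi'(r)\cot r=\delta s^{\delta-2}+O(1)$ in the spherical case, uniformly in $\varepsilon$. Hence
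$$
\Delta\psi\geq\delta^2s^{\delta-2}-C,\qquad D^2\psi\geq-\delta s^{\delta-2}P-Cg_0.
$$
Since $(n-2)\tau\leq\delta/2$, formula \eqref{linear} gives
$$
\mathcal L(H_\alpha)\geq\delta^2s^{\delta-2}\big(\tfrac12P+\tau Q\big)-Cg_0\geq\big(\tau\delta^2s^{\delta-2}-C\big)g_0.
$$
On $\{r\geq r_0/3\}$, both $s^{\delta-2}$ and the $C^2$ norm of $H_\alpha$ are bounded independently of $\varepsilon$. So, with a larger $C$, we have $\mathcal L(H_\alpha)\geq(\tau\delta^2s^{\delta-2}-C)g_0$ on all of $M_0$. We also have, on all of $M_0$,
$$
|H_\alpha|\leq C,\qquad|\nabla H_\alpha|^2\leq Cs^{2\delta-2}\leq Cs^{\delta-2},\qquad|\nabla^2H_\alpha|\leq Cs^{\delta-2}.
$$

Now let $g=g_0+\eta\sum_\alpha H_\alpha$. For small $\eta$, inequality \eqref{taylor} yields
$$
\Ric_g\geq\Ric_{g_0}+\eta(\tau\delta^2w-C)g_0-C\eta^2w\,g_0.
$$
We conclude by choosing $\eta_0$ so small that the last term is absorbed.
\end{proof}

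On surfaces a conformal change is enough.

\begin{lem}\label{metric2}
Let $n=2$, and assume that each tube $\{r_\alpha<r_0\}$ is isometric to $Z_\alpha\times(-r_0,r_0)$. For all $0<\varepsilon<1$ there is a smooth metric $g$ on $M_0$ with $cg_0\leq g\leq Cg_0$ and
$$
\Ric_g\geq(w-C)g_0,\qquad w:=\sum_\alpha\varepsilon^2s_\alpha^{-3}.
$$
\end{lem}

\begin{proof}
Let $g=e^{-2f}g_0$ with $f=\sum_\alpha\chi(r_\alpha)s_\alpha$. Then $\Ric_g=\Ric_{g_0}+(\Delta f)g_0$. On $\{r_\alpha<r_0/3\}$ we have $\Delta s_\alpha=\varepsilon^2s_\alpha^{-3}$. Elsewhere $\Delta(\chi(r_\alpha)s_\alpha)$ and $\varepsilon^2s_\alpha^{-3}$ are uniformly bounded.
\end{proof}

\subsection{Manifolds of dimension $n\geq4$}

\begin{lem}\label{high}
Let $n\geq4$ and $0<\delta<1$. For all small $\rho>0$ there are a closed manifold $(M,g)$ and a smooth domain $\Omega\subset M$ such that, in the metric $g$,
$$
h\leq C\rho^{-1},\qquad\mu_2\geq c\rho^{-4+4\delta}.
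$$
If $n\geq5$, then $M=\mathbb S^{n-2}\times\mathbb S^2$, $\Ric_g>0$ and $|\Omega|\asymp\rho^4$. If $n=4$, then $\Ric_g\geq-Cg$ and $|\Omega|\geq1$.
\end{lem}

\begin{proof}
{\bf Step 1 (the manifold).} Let $d=n-2$. If $n\geq5$, let $N=N_0=\mathbb S^d$. If $n=4$, let $N\to N_0$ be one of the coverings in \eqref{gapN}. In both cases \eqref{gapN} holds. Let $g_0$ be the product metric on $M_0=N_0\times\mathbb S^2$, fix $o\in\mathbb S^2$, and let $r(y)=\dist(y,o)$.

We apply Lemma \ref{metric} to the single submanifold $N_0\times\{o\}$, with $\varepsilon=\rho^3$ and a fixed $\eta$, and we lift $g$ to $M=N\times\mathbb S^2$. Then $\Ric_g\geq-Cg$. If $n\geq5$ we have $\Ric_{g_0}\geq g_0$, and we fix $\eta$ so small that $\Ric_g\geq\frac12g_0$.

\smallskip
\noindent{\bf Step 2 (the domain).} Let $\ell_0$ be half the injectivity radius of $N_0$, and let $\ell=\ell_0\rho^{1-2/d}$. For small $\rho$ we have $2\rho<\ell\leq\ell_0$. Let $\{x_1,\dots,x_m\}$ be a maximal $2\ell$-separated subset of $N$. The balls $B(x_i,\ell)$ are disjoint, and $m\asymp|N|\ell^{-d}\asymp|N|\rho^{2-d}$.

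Fix a smooth function $\zeta:[0,\infty)\to[0,1]$ which equals $1$ on $[0,1]$ and $0$ on $[2,\infty)$. We define
$$
R(x):=\varepsilon+(\rho-\varepsilon)\sum_{i=1}^m\zeta\Big(\frac{\dist(x,x_i)}\rho\Big),\qquad\Omega:=\{(x,y)\in N\times\mathbb S^2:r(y)<R(x)\}.
$$
Then $\Omega$ is a smooth domain, $\varepsilon\leq R\leq\rho$ and $|\nabla R|\leq C$. Hence
\begin{align*}
|\Omega|&\asymp\int_NR^2\asymp|N|\varepsilon^2+m\rho^{d+2}\asymp|N|\rho^4,\\
|\partial\Omega|&\leq C\int_NR\leq C\big(|N|\varepsilon+m\rho^{d+1}\big)\leq C|N|\rho^3.
\end{align*}
The same estimates hold for $g$, so $h\leq C/\rho$. When $n=4$ we choose $N$ so large that $\Omega$ has $g$-volume at least $1$.

The weight $w$ of Lemma \ref{metric} satisfies $w\geq c\rho^{\delta-2}$ on $\Omega$, and $w\geq c\varepsilon^{\delta-2}$ on $N\times\{r<\varepsilon\}$. In particular, $\Ric_g\geq cw\,g_0$ on $\Omega$ when $\rho$ is small.

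\smallskip
\noindent{\bf Step 3 (the eigenvalue).} Let $u\in C^\infty(\overline\Omega)$, let $\bar u(x)$ be the mean of $u(x,\cdot)$ on the disc $\{r<\varepsilon\}$, and let $L=\log(1/\rho)$. After subtracting a constant from $u$, we may assume that $\int_N\bar u=0$. By \eqref{gapN} and the Cauchy--Schwarz inequality,
\begin{equation}\label{core}
\int_N\bar u^2+|\nabla\bar u|^2\leq\frac C{\varepsilon^2}\int_{N\times\{r<\varepsilon\}}|\nabla u|^2\leq C\varepsilon^{-\delta}\mathcal E(\Omega)=C\rho^{-3\delta}\mathcal E(\Omega).
\end{equation}
Lemma \ref{means}\,$ii)$, applied on each disc $\{r<R(x)\}$, gives
\begin{equation}\label{fibre}
\int_\Omega(u-\bar u)^2\leq C\rho^2L^2\int_\Omega|\nabla u|^2\leq C\rho^{4-\delta}L^2\mathcal E(\Omega).
\end{equation}
Lemma \ref{means}\,$i)$, applied in $N$, gives
$$
\int_{B(x_i,2\rho)}\bar u^2\leq C\rho^2L^2\int_{B(x_i,\ell)}|\nabla\bar u|^2+C\Big(\frac\rho\ell\Big)^d\int_{B(x_i,\ell)}\bar u^2.
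$$
By the choice of $\ell$ we have $(\rho/\ell)^d\asymp\rho^2$. Summing over $i$, we obtain
\begin{equation}\label{bulges}
\int_\Omega\bar u^2\leq C\varepsilon^2\int_N\bar u^2+C\rho^2\sum_{i=1}^m\int_{B(x_i,2\rho)}\bar u^2\leq C\rho^4L^2\int_N\bar u^2+|\nabla\bar u|^2.
\end{equation}
From \eqref{core}, \eqref{fibre} and \eqref{bulges} we get
$$
\int_\Omega u^2\leq C\rho^{4-3\delta}L^2\mathcal E(\Omega)\leq C\rho^{4-4\delta}\mathcal E(\Omega).
$$
The bound for $\mu_2$ follows from Lemma \ref{lower}.
\end{proof}

\subsection{Manifolds of dimension $n=2,3$}
Here the submanifold $N$ is replaced by an expander graph.

\begin{lem}\label{low}
Let $n\in\{2,3\}$ and $0<\delta<1$. For all small $\rho>0$ there are a closed manifold $(M,g)$ with $\Ric_g\geq-Cg$ and a smooth domain $\Omega\subset M$ such that, in the metric $g$,
$$
|\Omega|\geq1,\qquad h\leq C\rho^{-1},\qquad\mu_2\geq
\begin{cases}
c\rho^{-1} & \text{if }n=2,\\
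c\rho^{-3+2\delta} & \text{if }n=3.
\end{cases}
$$
\end{lem}

\begin{proof}
{\bf Step 1 (the manifold).} Let $Z_1,Z_2$ be the images of the first two coordinate axes in the flat torus $\mathbb R^n/\mathbb Z^n$. Their union $Z$ is a figure eight. Let $W$ be a compact neighbourhood of $Z$ with smooth boundary which retracts onto $Z$, and let $M_0$ be the double of $W$. We give $M_0$ a smooth metric $g_0$ that agrees with the flat metric near $Z$, in the first copy of $W$.

Since $M_0$ retracts onto $Z$, the covering $\Gamma_q\to Z$ pulls back to a connected finite covering $M\to M_0$, in which the preimage of $Z$ is $\Gamma_q$. If $n=2$ we use Lemma \ref{metric2} with $\varepsilon=\rho$. If $n=3$ we use Lemma \ref{metric} with $\varepsilon=\rho^2$ and $\eta=\eta_0$. We lift $g$ and $w$ to $M$. In both cases $\Ric_g\geq-Cg$.

\smallskip
\noindent{\bf Step 2 (the domain).} Fix a smooth connected open neighbourhood $\widetilde J$ of the first two axes in $\mathbb R^n$ which, outside $[-2,2]^n$, is the union of the two tubes of radius $1$ around them. Then $J=\widetilde J\cap(-4,4)^n$ is a connected Lipschitz domain.

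Choose a smooth function $R:[3\rho,1-3\rho]\to[\varepsilon,\rho]$ with $|R'|\leq2$, such that $R=\rho$ within distance $\rho$ of the endpoints and $R=\varepsilon$ on $[5\rho,1-5\rho]$. For $n=2$ this means $R\equiv\rho$. In flat coordinates $(x,y)\in\mathbb R\times\mathbb R^{n-1}$ along $Z_\alpha$, with $x=0$ at the crossing point, let
$$
E_\alpha:=\{3\rho<x<1-3\rho,\ |y|<R(x)\},\qquad\Omega_0:=\rho J\cup E_1\cup E_2.
$$
For small $\rho$, the set $\Omega_0$ is a smooth domain in $M_0$. Its volume $V$ satisfies $V\asymp\rho$ if $n=2$ and $V\asymp\rho^3$ if $n=3$. In both cases $|\partial\Omega_0|\leq CV/\rho$.

Let $\Omega$ be the preimage of $\Omega_0$ in $M$. It is connected, and it is the union of a copy $J_v$ of $\rho J$ for each vertex $v$ of $\Gamma_q$ and a copy $E_e$ of $E_1$ or $E_2$ for each edge $e$. If $v$ is an endpoint of $e$, then $|J_v\cap E_e|\geq c\rho^n$. No point lies in more than two of these pieces. We have $h\leq C/\rho$, and we choose $q$ so large that $\Omega$ has $g$-volume at least $1$.

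Every point of $\Omega_0$ is within distance $C\rho$ of $Z$. So on $\Omega$ we have $w\geq c\rho^{-1}$ if $n=2$, and $w\geq c\rho^{\delta-2}$ if $n=3$. For small $\rho$ it follows that $\Ric_g\geq cw\,g_0$ on $\Omega$. With $L=\log(1/\rho)$, it also follows that
\begin{equation}\label{w1}
\rho^2L^2\leq C\rho^nw\qquad\text{on }\Omega.
\end{equation}
Let $\beta=1$ if $n=2$, and $\beta=\varepsilon^{-\delta}=\rho^{-2\delta}$ if $n=3$. Then
\begin{equation}\label{w2}
\varepsilon^{1-n}\leq C\beta w\qquad\text{on }E_e\cap\{|y|<\varepsilon\}.
\end{equation}

\smallskip
\noindent{\bf Step 3 (the eigenvalue).} Let $u\in C^\infty(\overline\Omega)$ and let $a_v$ be its mean on $J_v$. On $E_e$, let $\bar u(x)$ be the mean of $u(x,\cdot)$ on $\{|y|<\varepsilon\}$, and let $b_e=\bar u(1/2)$. We apply the Poincar\'e inequality on $J_v$. On the cross-sections of $E_e$ we apply the Poincar\'e inequality if $n=2$, and Lemma \ref{means}\,$ii)$ if $n=3$. Together with \eqref{w1}, this gives
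\begin{equation}\label{pieces}
\int_{J_v}(u-a_v)^2\leq C\rho^n\mathcal E(J_v),\qquad\int_{E_e}(u-\bar u)^2\leq C\rho^n\mathcal E(E_e).
\end{equation}
By the Cauchy--Schwarz inequality and \eqref{w2},
\begin{equation}\label{osc}
\sup_x(\bar u(x)-b_e)^2\leq\int_{3\rho}^{1-3\rho}(\bar u')^2dx\leq C\varepsilon^{1-n}\int_{E_e\cap\{|y|<\varepsilon\}}|\nabla u|^2\leq C\beta\,\mathcal E(E_e).
\end{equation}
Let $v$ be an endpoint of $e$. We write $a_v-b_e=(a_v-u)+(u-\bar u)+(\bar u-b_e)$ and average the square over $J_v\cap E_e$. By \eqref{pieces} and \eqref{osc},
$$
(a_v-b_e)^2\leq C\beta\big(\mathcal E(J_v)+\mathcal E(E_e)\big).
$$
Let $a$ be the mean of the numbers $a_v$. Since $\Gamma_q$ is $4$-regular, the last inequality and \eqref{expander} imply that
\begin{equation}\label{discrete}
\sum_v(a_v-a)^2+\sum_e(b_e-a)^2\leq C\beta\,\mathcal E(\Omega).
\end{equation}
Each piece has volume at most $V$, and $\rho^n\leq CV$. Thus \eqref{pieces}, \eqref{osc} and \eqref{discrete} give
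$$
\int_\Omega(u-a)^2\leq C(\rho^n+V\beta)\,\mathcal E(\Omega)\leq CV\beta\,\mathcal E(\Omega).
$$
By Lemma \ref{lower}, $\mu_2\geq c/(V\beta)$, which is the stated bound.
\end{proof}

\subsection{Optimality of the exponents}

\begin{proof}[Proof of Theorem \ref{sharp}]
Let $n\leq4$. We take the examples of Lemmas \ref{high} and \ref{low} and multiply the metrics by a fixed constant greater than $1$, so that $\Ric\geq-(n-1)$. The volumes remain at least $1$. With $t=1/\rho$ we have
\begin{equation}\label{final}
h\leq Ct,\qquad\mu_2\geq c\,t^{p'},
\end{equation}
where $p'=1$, $3-2\delta$, $4-4\delta$ for $n=2,3,4$ respectively.

Let $n\geq5$. We take the examples of Lemma \ref{high} and rescale them so that $|\Omega|=1$. This multiplies lengths by a factor comparable to $\rho^{-4/n}$, and it preserves the condition $\Ric>0$. We obtain $h\leq C\rho^{4/n-1}$ and $\mu_2\geq c\rho^{16/n-4+4\delta}$. So \eqref{final} holds with
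$$
t=\rho^{-\frac{n-4}n},\qquad p'=4-\frac{4n\delta}{n-4}.
$$

In all cases we fix $\delta$ so small that $p'>p$, and we let $\rho\to0$ along a sequence. Then $t\to+\infty$, and \eqref{final} shows that $\mu_2\to+\infty$ and $\mu_2/h^p\to+\infty$. Since $|\Omega|\geq1$, Theorem \ref{main} forces $h\to+\infty$. For $n=2$, \eqref{final} gives $\mu_2\geq ch$.
\end{proof}

\begin{rem}
Let $\Ric\geq0$ and $n\geq5$, and let $I(\Omega)=|\partial\Omega|/|\Omega|^{(n-1)/n}$ be the isoperimetric ratio. Theorem \ref{main} reads
$$
\mu_j|\Omega|^{\frac4n}\leq A_nj^{\frac4n}+B_nI(\Omega)^4.
$$
By Theorem \ref{sharp}, no smaller power of $I(\Omega)$ is admissible, even for $j=2$. Corollary \ref{cor_conj} also gives negative answers to the second open problem in \cite[Remark 5.13]{CP} and to the open problem that follows \cite[Corollary 5.23]{CP}.
\end{rem}

For $n=2$ the term $T_n$ is attained up to a constant factor. For $n\geq3$ our examples determine the power of $h$, but they do not exclude a further gain of logarithmic type.

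\medskip
\noindent{\bf Open problem.} For $n\geq3$, find the exact order of growth, as $t\to+\infty$, of the supremum of $\mu_2$ over all domains with $|\Omega|\geq1$ and $h\leq t$ in complete $n$-manifolds with $\Ric\geq-(n-1)$.

\end{document}
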